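\documentclass[a4paper]{article}
\usepackage{fullpage,cite}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\begin{document}

\title{Completeness and minimal size of quasideterminant solutions\\ of the non-Abelian Hirota-Miwa equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Darboux transformations produce solutions of the non-Abelian Hirota-Miwa
equation which Gilson, Nimmo and Ohta expressed through quasi-Pl\"ucker
coordinates. We prove the converse: on a finite box, every solution over
any ring is obtained in this way from any seed. We also find how many
transformations are needed. For matrix solutions on a box with sides
$L_1,\dots,L_N$ and $M=\sum L_i$, the worst case is exactly $M-\max L_i$.
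Starting from a constant seed, a generic solution needs exactly $M-m_*$
transformations, where $m_*$ is the largest integer with
$m_*(m_*+1)\le\sum L_i(L_i+1)$. For constant solutions the number is
governed by the least degree of a plane curve with prescribed multiple
points.
\end{abstract}

\section{Introduction}
Many integrable equations keep their Lax pairs and Darboux
transformations when the dependent variables no longer commute. For the
Hirota-Miwa equation \cite{Hirota,Miwa} the noncommutative system, due to
Nimmo \cite{Nimmo}, is
\begin{equation}\label{hm}
U_{ij}+U_{ji}=0,\qquad U_{ij}+U_{jk}+U_{ki}=0,\qquad
U_{ij,k}U_{ik}=U_{ik,j}U_{ij}.
\end{equation}
Here $i,j,k\in\{1,\dots,N\}$ are distinct, $N\ge3$, the $U_{ij}(x)$ are
invertible elements of a ring $\R$, and $f_{,i}(x)=f(x+e_i)$ for
$x\in\mathbb Z^N$. The associated linear system is
\begin{equation}\label{lin}
\phi_{,i}-\phi_{,j}+U_{ij}\phi=0.
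\end{equation}
Applying $n$ Darboux transformations to a seed solution gives a solution
built from quasideterminants of Casorati type \cite{Nimmo}. Gilson, Nimmo
and Ohta \cite{GNO} recognised these as quasi-Pl\"ucker coordinates and
deduced \eqref{hm} from a quasi-Pl\"ucker relation. They saw in this a
sign that Sato's Grassmannian description \cite{Sato} should have a
noncommutative counterpart.

Further families of solutions have since been obtained from binary Darboux
transformations \cite{LNT}, Hermite-Pad\'e approximation \cite{Dol22},
multiple bi-orthogonal polynomials \cite{Dol25} and the Fredholm kernels
of KPZ models \cite{Rod}. The system has also been interpreted in
projective geometry over a division ring \cite{Dol10}. We consider here
the inverse problem for the family of \cite{Nimmo,GNO}: is a given
solution a member of it, and if so, how small can $n$ be? We know of no
earlier determination of this number, even in the commutative case.

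Call the least such $n$ the \emph{order} of the solution. On a box with
sides $L_1,\dots,L_N$ put $M=\sum L_i$, $\ell=\max L_i$ and
$T(k)=k(k+1)/2$. We prove the following.
\begin{enumerate}
\item Over any ring and for any seed, every solution has order at most
$M$. Whether $n$ transformations suffice is decided by a linear system,
whose solution gives the eigenfunctions explicitly (Theorem~\ref{crit}).
\item Under a mild condition on the ring, which holds for matrices and
quaternions, the order is at most $M-\ell$. This bound is attained on
every box (Theorem~\ref{worst}).
\item Over a finite-dimensional algebra in characteristic zero, and for
any constant or generic seed, the order of a generic solution is the
least $n$ with $T(M-n)\le\sum T(L_i)$ (Theorem~\ref{gen}).
\end{enumerate}
On a three-dimensional cube of side $\ell$, the largest order is therefore
$2\ell$ and the generic order is $(3-\sqrt3)\ell+O(1)$.

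Section~2 fixes notation. Section~3 encodes an arbitrary solution on a box
by a constant matrix, and Section~4 describes Darboux transformations in
terms of this matrix. The largest order is found in Section~5, where
constant solutions are also related to plane curves. Section~6 treats
generic solutions.

\section{Preliminaries}

\subsection{Quasideterminants and triangular matrices}\label{qd}
Throughout, $\R$ is an associative ring with $1\ne0$. If $A$ is an
invertible square matrix, the quasideterminant \cite{GGRW} of a bordered
matrix is
\[
\begin{vmatrix}A&u\\ v&\fbox{$d$}\end{vmatrix}=d-vA^{-1}u.
\]
The same expression, with $d$ a square block, is the Schur complement. It
is invertible if and only if the whole matrix is, and its inverse is then
the corresponding block of the inverse matrix.

A triangular matrix is \emph{unitriangular} if its diagonal entries equal
$1$. By Gaussian elimination, a matrix with invertible leading principal
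submatrices has the form $AD$, where $A$ is lower unitriangular and $D$ is
upper triangular with invertible diagonal entries. If the trailing
principal submatrices are invertible, it has the form $DA$.

A row vector $(v_0,v_1,\dots)$ is called \emph{monic of degree $k$} if
$v_k=1$ and $v_l=0$ for $l>k$.

\subsection{Solutions on a box}
Fix positive integers $L=(L_1,\dots,L_N)$ and let
\[
B=\{x\in\mathbb Z^N:0\le x_i\le L_i\},\qquad |x|=x_1+\dots+x_N,\qquad
M=|L|,\qquad \ell=\max L_i.
\]
We call $|x|$ the \emph{level} of $x$. A \emph{solution on $B$} consists
of invertible elements $U_{ij}(x)=-U_{ji}(x)$, given whenever $i\ne j$ and
$x,x+e_i+e_j\in B$, which satisfy \eqref{hm} on every elementary cube of
$B$. An \emph{eigenfunction} is a map $\phi:B\to\R$ satisfying \eqref{lin}
on every elementary square. Eigenfunctions form a right $\R$-module. A
\emph{path} in $B$ is a sequence $\gamma_0=0,\gamma_1,\dots,\gamma_M=L$
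whose steps are among $e_1,\dots,e_N$.

The same definitions apply to translated boxes and to boxes with sides of
zero or infinite length. A \emph{seed} $U^0$ is a solution on the orthant
$\mathbb Z_{\ge0}^N$.

\subsection{Quasi-Casoratian solutions}
Let $\theta=(\theta_1,\dots,\theta_n)$ be a row of eigenfunctions of a
seed $U^0$. Let $\Theta_i(x)$ be the matrix with rows
$\theta(x),\theta(x+e_i),\dots,\theta(x+(n-1)e_i)$. We say that $\theta$
is \emph{regular} on $B$ if $\Theta_i(x)$ is invertible for all $i$ and
all $x\in B$. The solution of \cite{Nimmo,GNO} is then
\begin{equation}\label{cas}
U_{ij}=Z_{i,j}\,U^0_{ij}\,Z_i^{-1},\qquad
Z_i(x)=\begin{vmatrix}
\theta(x)&1\\ \theta(x+e_i)&0\\ \vdots&\vdots\\ \theta(x+ne_i)&\fbox{$0$}
\end{vmatrix},
\end{equation}
with $Z_i=1$ if $n=0$. Up to sign, $Z_i$ is a quasi-Pl\"ucker coordinate
\cite{GNO}.

Equivalently, $Z_i(x)$ is the coefficient $c_0$ in the unique relation
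\begin{equation}\label{rel}
\sum_{s=0}^n c_s\,\theta(x+se_i)=0,\qquad c_n=1.
\end{equation}
Such a relation writes $\Theta_i(x+e_i)$ as a companion matrix times
$\Theta_i(x)$. Hence, when $\Theta_i(x)$ is invertible,
\begin{equation}\label{comp}
\Theta_i(x+e_i)\text{ is invertible}\iff c_0\text{ is invertible}.
\end{equation}
In particular \eqref{cas} defines invertible elements on every square of
$B$.

A solution $U$ on $B$ is an \emph{$n$-fold transform} of $U^0$ if it is
given by \eqref{cas} for some $\theta$ regular on $B$. The least such $n$
is its \emph{order}, $\ord_B(U/U^0)$.

\section{The general solution on a box}
In this section solutions on $B$ are parametrised by constant matrices.
The passage from a matrix to a solution is the bi-moment construction of
Doliwa \cite{Dol25}. We need its converse, and the exact ambiguity in the
matrix, over an arbitrary ring. Related descriptions by flags appear in
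\cite{DKK} for three-term Pl\"ucker relations on a box and in \cite{GK}
over a division ring.

We begin with a global form of the compatibility of \eqref{lin}; compare
\cite{Nimmo,Dol10}.

\begin{lem}\label{path}
For any solution on a box or an orthant, arbitrary values along a path
extend to a unique eigenfunction.
\end{lem}
\begin{proof}
Suppose $\phi$ has been constructed below a given level. On that level,
\eqref{lin} prescribes the difference of $\phi$ along each edge
$\{y+e_i,y+e_j\}$. It is enough to show that these differences define
$\phi$ on the level, uniquely up to an additive constant.

The differences sum to zero round a triangle $\{y+e_i,y+e_j,y+e_k\}$, by
\eqref{hm}. Round a triangle $\{y+e_j+e_k,y+e_k+e_i,y+e_i+e_j\}$ their sum
is, up to sign,
\[
U_{jk,i}\phi_{,i}+U_{ki,j}\phi_{,j}+U_{ij,k}\phi_{,k}
=(U_{jk,i}+U_{ki,j}+U_{ij,k})\phi_{,i}
+(U_{ij,k}U_{ik}-U_{ik,j}U_{ij})\phi .
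\]
The second bracket vanishes. So does the first, because \eqref{hm} gives
\[
(U_{jk,i}+U_{ki,j}+U_{ij,k})U_{jk}=U_{jk,i}(U_{jk}+U_{ki}+U_{ij})=0 .
\]

Call an edge from $x$ to $x-e_i+e_j$ with $j<i$ a descent of type $(i,j)$.
It lowers the weight $\sum_k kx_k$, and exactly one point of the level has
no descent. Choose $\phi$ at that point and proceed by increasing weight.
Every descent from $x$ proposes a value for $\phi(x)$. Two descents with
the same first index, or the same second index, lie in one of the above
triangles. Its third edge joins points of lower weight, so the two values
agree. Descents of types $(i,j)$ and $(k,l)$ with $i>k$ both agree with
the descent of type $(i,l)$. Thus $\phi(x)$ is well defined.
\end{proof}

Given a path $\gamma$, let $\psi_k$ be the eigenfunction with
$\psi_k(\gamma_l)=\delta_{kl}$. By the proof above it vanishes below level
$k$ and equals $1$ on level $k$. So $\psi(x)=(\psi_0(x),\psi_1(x),\dots)$
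is monic of degree $|x|$, and every eigenfunction satisfies
\begin{equation}\label{expand}
\phi(x)=\sum_k\psi_k(x)\phi(\gamma_k).
\end{equation}

Let $J=\{(i,a):1\le i\le N,\ 0\le a<L_i\}$, a set with $M$ elements. Let
$G$ be the group of $J\times J$ matrices
$b=\operatorname{diag}(b_1,\dots,b_N)$ in which $b_i$ is an upper
triangular $L_i\times L_i$ matrix with invertible diagonal entries. A
\emph{flag basis} for $U$ is a row $f=(f^{(i,a)})_{(i,a)\in J}$ of
eigenfunctions such that
\begin{equation}\label{flag}
f^{(i,a)}(x)=0\ \text{ if }x_i>a,\qquad
f^{(i,a)}(x)\text{ is invertible if }x_i=a.
\end{equation}

\begin{lem}\label{flagbasis}
Every solution on $B$ has a flag basis $f$, and its flag bases are exactly
the rows $fb$ with $b\in G$.
\end{lem}
\begin{proof}
Take a path beginning $0,e_i,\dots,L_ie_i$. Let $f^{(i,a)}$ be $1$ at
$ae_i$ and $0$ at the other points of this path. By Lemma~\ref{path},
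applied to the sub-box $x_i>a$, it vanishes on that sub-box.

Any eigenfunction $\phi$ vanishing for $x_i>a$ satisfies
$\phi_{,j}=U_{ij}\phi$ on the slice $x_i=a$. Hence $f^{(i,a)}$ is
invertible on the slice, and $\phi-f^{(i,a)}\phi(ae_i)$ vanishes for
$x_i\ge a$. By induction, $\phi$ is a right linear combination of
$f^{(i,0)},\dots,f^{(i,a)}$. It is invertible on the slice exactly when
the last coefficient is invertible.
\end{proof}

Now let $F$ be a matrix with rows indexed by $0,\dots,M-1$ and columns
$F^{(i,a)}$ indexed by $J$. We write $\hat F$ for $F$ with as many zero
rows appended as the context requires. For $x\in B$ let $F[x]$ be the
square submatrix with rows $k<|x|$ and columns $(i,a)$, $a<x_i$. We call
$F$ \emph{admissible} if every $F[x]$ is invertible. In that case, for
$x,x+e_i\in B$, let $X_i(x)$ be the quasideterminant of $F[x+e_i]$ at row
$|x|$ and column $(i,x_i)$. It is invertible, and we put
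\begin{equation}\label{UF}
U[F]_{ij}=X_{i,j}X_i^{-1}.
\end{equation}

\begin{prop}\label{sato}
The solutions on $B$ are exactly the $U[F]$ with $F$ admissible. Moreover
$U[F']=U[F]$ if and only if $F'=AFb$ with $A$ lower unitriangular and
$b\in G$.
\end{prop}
\begin{proof}
Let $F$ be admissible. There is a unique $\psi(x)\in\R^{M+1}$, monic of
degree $|x|$, with $\psi(x)\hat F^{(i,a)}=0$ for all $i$ and all $a<x_i$.
It satisfies $\psi(x)\hat F^{(i,x_i)}=X_i(x)$. The difference
$\psi_{,j}-\psi_{,i}$ annihilates the same columns as $\psi$ and has no
entries beyond position $|x|$. So it equals $u\psi$ for some $u\in\R$.
Multiplying by $\hat F^{(i,x_i)}$ gives $X_{i,j}=uX_i$. Thus $\psi$
satisfies \eqref{lin} with $U=U[F]$, which implies the first two equations
of \eqref{hm}. The third follows from \eqref{UF}. Note also that
$\psi\hat F$ is a flag basis.

Conversely, we claim the following.
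\begin{quote}
$(*)$\quad If $\psi(x)\in\R^{M+1}$ is monic of degree $|x|$ and satisfies
\eqref{lin} for a solution $U$, and if $f=\psi\hat F$ is a flag basis,
then $F$ is admissible and $U=U[F]$.
\end{quote}
Take a path $\gamma$ through $x$. The first $|x|$ entries of the vectors
$\psi(\gamma_k)$, $k<|x|$, form a lower unitriangular matrix. Order the
columns of $F[x]$ by the steps of the path. By \eqref{flag}, the product
of these two matrices is upper triangular with invertible diagonal
entries. So $F[x]$ is invertible. Then $\psi$ is the vector of the
previous paragraph, and it determines $U$. This proves $(*)$.

Given any solution, choose a path $\gamma$ and a flag basis $f$, and put
\begin{equation}\label{Fpath}
F_k^{(i,a)}=f^{(i,a)}(\gamma_k).
\end{equation}
Since $f(L)=0$, formula \eqref{expand} gives $f=\psi\hat F$, and $(*)$
applies.

Finally, suppose $U[F']=U[F]$, with vectors $\psi'$ and $\psi$.
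Lemma~\ref{path} gives $\psi=\psi'A'$ with $A'$ lower unitriangular of
size $M+1$. Lemma~\ref{flagbasis} gives $\psi'\hat F'=\psi\hat Fb$. Hence
$F'=AFb$, where $A$ is the leading $M\times M$ block of $A'$. For the
reverse implication apply $(*)$ to $\psi\operatorname{diag}(A^{-1},1)$ and
$AFb$.
\end{proof}

\section{A linear criterion for quasi-Casoratian solutions}

\begin{thm}\label{crit}
Let $\R$ be any ring. Let $U=U[F]$ be a solution on $B$, and let $U^0$ be
a seed whose restriction to $B$ is $U[F_0]$. Then $U$ is an $n$-fold
transform of $U^0$ if and only if, for some $b\in G$, the matrix
$H=FbF_0^{-1}$ satisfies
\begin{equation}\label{hess}
H_{kl}=\delta_{l,k+n}\qquad\text{whenever }k+n\le l<M.
\end{equation}
In particular, every solution on $B$ is an $M$-fold transform of every
seed.
\end{thm}
\begin{proof}
Condition \eqref{hess} is preserved when $H$ is multiplied on either side
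by a lower unitriangular matrix. By Proposition~\ref{sato} we may
therefore take $F$ and $F_0$ from \eqref{Fpath}, for one path $\gamma$.
Let $\psi(x)\in\R^{M+1}$ be the vector attached to $U$ and $\gamma$.

Continue $\gamma$ from $L$ to infinity in the orthant, and let
$\psi^0=(\psi^0_0,\dots,\psi^0_{M+n})$ be the corresponding eigenfunctions
of the seed. Then $\psi^0\hat F_0$ extends a flag basis of the seed from
$B$ to the orthant. Its entry $(i,a)$ vanishes along an infinite path from
$(a+1)e_i$ through $L$. By Lemma~\ref{path} it vanishes at every point of
the orthant with $x_i>a$.

\emph{Step 1.} For $x\in B$ and $0\le r\le n$, let $D_r(x)$ be the set of
$v\in\R^{M+n+1}$ which are monic of degree $|x|+r$ and satisfy
$v\hat F_0^{(j,a)}=0$ for all $j$ and all $a<x_j$. For each $i$, the
elements of $D_r(x)$ are exactly the vectors
\begin{equation}\label{Dr}
v=\sum_{s=0}^r c_s\,\psi^0(x+se_i),\qquad c_r=1.
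\end{equation}
Indeed, these vectors lie in $D_r(x)$. Any element of $D_r(x)$ differs
from one of them by a vector supported in positions less than $|x|$, and
this difference is zero because $F_0[x]$ is invertible. If $x_i<L_i$, the
vector \eqref{Dr} satisfies
\begin{equation}\label{c0}
v\hat F_0^{(i,x_i)}=c_0X^0_i(x),
\end{equation}
where $X_i^0$ belongs to $F_0$.

By \eqref{expand}, any row $\theta$ of $n$ seed eigenfunctions equals
$\psi^0C$ up to level $M+n$, for a constant matrix $C$. Applying
\eqref{Dr} to $v=\psi^0(x+re_j)$ shows that $\Theta_j(x)$ is a lower
unitriangular matrix times $\Theta_i(x)$. So the invertibility of
$\Theta_i(x)$ does not depend on $i$.

\emph{Step 2.} Let $\theta$ be regular. By \eqref{rel} and \eqref{Dr}
there is a unique $v(x)\in D_n(x)$ with $v(x)C=0$, and its coefficient
$c_0$ in direction $i$ is $Z_i(x)$. Let $u$ be the entry of
$v_{,j}-v_{,i}$ in position $|x|+n$. Then $v+(v_{,j}-v_{,i}-uv)$ lies in
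$D_n(x)$ and annihilates $C$. By uniqueness, $v_{,j}-v_{,i}=uv$. Now
\eqref{c0} gives $Z_{i,j}X^0_{i,j}=uZ_iX^0_i$, so that
\begin{equation}\label{vlin}
v_{,i}-v_{,j}+Z_{i,j}U^0_{ij}Z_i^{-1}v=0 .
\end{equation}

\emph{Step 3: necessity.} Suppose $U$ is given by \eqref{cas}. By
\eqref{vlin} and \eqref{expand} we have $v=\psi\Phi$, where row $k$ of
$\Phi$ is $v(\gamma_k)$ and is monic of degree $k+n$. By \eqref{c0},
$v\hat F_0$ is a flag basis for $U$. Lemma~\ref{flagbasis} then gives
$\Phi\hat F_0=\hat Fb$ with $b\in G$. Thus $FbF_0^{-1}$ is the leading
$M\times M$ block of $\Phi$, and it satisfies \eqref{hess}.

\emph{Step 4: sufficiency.} Suppose \eqref{hess} holds. Enlarge $H$ to an
$(M+1)\times(M+n+1)$ matrix $\Phi$ by giving each new entry the value
$\delta_{l,k+n}$. Row $k$ of $\Phi$ is monic of degree $k+n$, and
$\Phi\hat F_0=\hat Fb$. Write $\Phi=(\Phi_1\ \Phi_2)$, where $\Phi_1$ has
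$n$ columns. Then $\Phi_2$ is lower unitriangular, and we define
\begin{equation}\label{theta}
\theta=\psi^0C,\qquad
C=\begin{pmatrix}I_n\\-\Phi_2^{-1}\Phi_1\end{pmatrix}.
\end{equation}
Put $v=\psi\Phi$. It is monic of degree $|x|+n$, and
$v\hat F_0=\psi\hat Fb$ is a flag basis. So $v(x)\in D_n(x)$, and by
\eqref{c0} its coefficient $c_0$ in direction $i$ is invertible when
$x_i<L_i$. Since $\Phi C=0$, its coefficients satisfy \eqref{rel}.

The matrices $\Theta_i(0)$ are lower unitriangular. By \eqref{comp}, Step~1
and induction on $|x|$, the row $\theta$ is regular. Hence $v$ is the
vector of Step~2 and satisfies \eqref{vlin}. It also satisfies \eqref{lin}
for $U$, because $\psi$ does. As $v$ is monic, the two sets of
coefficients agree, which is \eqref{cas}.

For $n=M$ condition \eqref{hess} is empty.
\end{proof}

The criterion is conveniently written in terms of $m=M-n$, for
$1\le m\le M$. Let $P$ consist of the first $m$ rows of $F$, and let $Q$
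consist of the last $m$ columns of $F_0^{-1}$. Split them into blocks
$P_i$ of size $m\times L_i$ and $Q_i$ of size $L_i\times m$. Then
\eqref{hess} says that
\begin{equation}\label{PbQ}
PbQ=\sum_{i=1}^NP_ib_iQ_i\quad\text{is lower unitriangular.}
\end{equation}
These are $T(m)$ linear equations in $\sum T(L_i)$ unknowns, of which the
diagonal ones are required to be invertible. In particular the order
depends on the seed only through its restriction to $B$.

\section{The largest order}

\subsection{Constant seeds}
The constant solutions of \eqref{hm} are $U^0_{ij}=\alpha_i-\alpha_j$,
where the $\alpha_i$ commute and have invertible differences. To see that
there are no others, take $\alpha_i=U^0_{iN}$ and $\alpha_N=0$. We now
make \eqref{PbQ} explicit for such a seed, working in the commutative ring
generated by the $\alpha_i$ and the inverses of their differences.

Write $[h]_{i,a}$ for the coefficient of $(z-\alpha_i)^a$ in the Taylor
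expansion of $h(z)$ at $\alpha_i$. Put $p=\prod(z-\alpha_i)^{L_i}$ and
$p_i=p/(z-\alpha_i)^{L_i}$. Applying $(*)$ to the coordinates of
$\prod(z-\alpha_i)^{x_i}$ in the basis $1,z,\dots,z^{M-1},p$ shows that we
may take
\begin{equation}\label{vdm}
(F_0)_k^{(i,a)}=[z^k]_{i,a}.
\end{equation}

Let $Q'$ have the entry $[z^{m-1-l}/p_i]_{i,L_i-1-a}$ in row $(i,a)$ and
column $l$, $0\le l<m$. Then $(F_0Q')_{kl}$ is the sum of the residues of
$z^{k+m-1-l}/p$ at the $\alpha_i$. By partial fractions this is $0$ for
$k<n+l$ and $1$ for $k=n+l$. So $Q'$ is $Q$ times a lower unitriangular
matrix, and it may replace $Q$ in \eqref{PbQ}. Removing the factors
$1/p_i$ multiplies $Q'$ on the left by an element of $G$, which can be
absorbed in $b$.

With $j=m-1-l$ and $\beta^i_{ac}=(b_i)_{a,L_i-1-c}$, condition \eqref{PbQ}
becomes
\begin{equation}\label{star}
\sum_{i=1}^N\ \sum_{a+c<L_i}F_k^{(i,a)}\,\beta^i_{ac}\,[z^j]_{i,c}
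=\delta_{j+k,m-1}\qquad(j+k<m),
\end{equation}
where $a,c,j,k\ge0$. The \emph{diagonal unknowns}, those with
$a+c=L_i-1$, must be invertible.

Suppose that $\R$ is an algebra over a field $K$, that $\alpha_i\in K$,
and that $U_{ij}=\mu_i-\mu_j$ is also constant, with $\mu_i\in K$. Then
$F$ is given by \eqref{vdm} with $\mu$ in place of $\alpha$. So
\eqref{star} says that
\begin{equation}\label{plane}
\sum_{i=1}^N\ \sum_{a+c<L_i}\beta^i_{ac}\,g^i_{ac}=g_{m-1}(1,1)
\qquad\text{for all }g\in K[z,w]\text{ with }\deg g<m.
\end{equation}
Here $g^i_{ac}$ is the coefficient of $(z-\alpha_i)^c(w-\mu_i)^a$ in $g$,
and $g_{m-1}$ is the homogeneous part of $g$ of degree $m-1$.

\subsection{A sharp upper bound}
We use the following condition on the ring.
\begin{quote}
(C)\quad For any $s_1,\dots,s_k\in\R$ there is an invertible central
element $t$ such that all the $1-ts_j$ are invertible.
\end{quote}
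It holds for finite-dimensional algebras over an infinite field and for
division rings with infinite centre, since only finitely many scalars $t$
are excluded. It holds for Banach algebras, by taking $t$ small.

\begin{thm}\label{worst}
If $\R$ satisfies {\rm(C)}, then $\ord_B(U/U^0)\le M-\ell$ for every
solution $U$ and every seed $U^0$. If $\R$ is moreover an algebra over a
field $K$, equality holds for
\[
U^0_{ij}=\alpha_i-\alpha_j,\qquad U_{ij}=\lambda(\alpha_i-\alpha_j),
\]
where the $\alpha_i\in K$ are distinct and $\lambda\in K\setminus\{0,1\}$.
\end{thm}
\begin{proof}
Let $L_1=\ell$ and take $m=\ell$ in \eqref{PbQ}. The leading principal
submatrices of $P_1$ are the $F[ke_1]$. The trailing $k\times k$ principal
submatrix of $Q_1$ is the inverse of the Schur complement of $F_0[L-ke_1]$
in $F_0$. All of these are invertible, so we may write $P_1=AD$ and
$Q_1=D'A'$ as in \S\ref{qd}. Put
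\[
S=A^{-1}\Bigl(\sum_{i\ge2}P_iQ_i\Bigr)A'^{-1},
\]
and let $S^+$ be its upper triangular part, including the diagonal. Apply
(C) to the diagonal entries of $S$ and set
\[
b_1=D^{-1}(I-tS^+)D'^{-1},\qquad b_i=tI\quad(i\ge2).
\]
Then $b\in G$, and $PbQ=A(I+tS-tS^+)A'$ is lower unitriangular.

For the example, let $\ell<m\le M$ and take $g=(w-\lambda z)^{m-1}$ in
\eqref{plane}, with $\mu_i=\lambda\alpha_i$. It vanishes to order at least
$\ell$ at each point $(\alpha_i,\mu_i)$, so the left side is zero. The
right side is $(1-\lambda)^{m-1}\neq0$. Hence no $n<M-\ell$ is possible.
\end{proof}

\begin{rem}
In this example the order is unbounded as the box grows. The restriction
to finite boxes in Theorem~\ref{crit} therefore cannot be removed.
\end{rem}

\subsection{Constant solutions and plane curves}
The example is extremal because the points $(\alpha_i,\mu_i)$ are
collinear. To treat other configurations, let $\R=\mathbb C$ and fix
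distinct $\alpha_i$ and distinct $\mu_i$. Let $\kappa(L)$ be the least
degree of a nonzero polynomial vanishing to order at least $L_i$ at
$(\alpha_i,\mu_i)$ for every $i$. With $\mathbf 1=(1,\dots,1)$, the limit
$\hat\kappa=\lim\kappa(\ell\mathbf 1)/\ell$ exists by subadditivity. It is
the Waldschmidt constant of the points.

\begin{prop}\label{curves}
Let $U^0_{ij}=\alpha_i-\alpha_j$ and $U_{ij}=\lambda(\mu_i-\mu_j)$. For
all $\lambda$ outside a countable set, and for every box,
\[
M-\kappa(L)\le\ord_B(U/U^0)\le M-\kappa(L-\mathbf 1).
\]
On cubes of side $\ell$, therefore, $\ord_B(U/U^0)/\ell\to N-\hat\kappa$.
\end{prop}
\begin{proof}
Rescaling $w$ shows that the points $(\alpha_i,\lambda\mu_i)$ have the
same function $\kappa$ for all $\lambda\ne0$. Let $m=\kappa(L-\mathbf1)$;
the case $m=0$ is covered by Theorem~\ref{crit}. No nonzero $g$ of degree
less than $m$ is annihilated by all the functionals $g\mapsto g^i_{ac}$
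with $a+c<L_i-1$, so these span the dual space. We may thus set the
diagonal unknowns equal to $1$ and solve \eqref{plane} for the others.
This gives the upper bound.

Next let $h$ be a polynomial of degree $\kappa=\kappa(L)$ with the
multiplicities $L$ at the points $(\alpha_i,\mu_i)$. If $m>\kappa$, take
$g=z^{m-1-\kappa}h(z,w/\lambda)$ in \eqref{plane}. The left side is zero
and the right side is $h_\kappa(1,1/\lambda)$. For each box this vanishes
for only finitely many $\lambda$.
\end{proof}

For three non-collinear points $\hat\kappa=3/2$: the triangle through them
gives the upper bound, and B\'ezout's theorem with a general conic through
them gives the lower bound. The order then grows like $3\ell/2$.

For $N\ge10$ very general points, a curve of degree $d$ with
multiplicities $m_i$ satisfies $\sum m_i<d\sqrt N$. This is Nagata's
conjecture \cite{Nagata}, recently proved in \cite{OAI}; see also
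\cite{Tev}. Counting coefficients gives $\hat\kappa\le\sqrt N$, so that
result implies $\hat\kappa=\sqrt N$, and the order grows like
$(N-\sqrt N)\ell$. Nothing else in this paper depends on \cite{OAI}.

\section{Generic solutions of the matrix Hirota-Miwa equation}
In this section $\R$ is a finite-dimensional algebra over a field $K$ of
characteristic zero, for example a matrix algebra or the quaternions. The
admissible matrices form a Zariski open subset of the $K$-space
$\R^{M\times M}$, which is nonempty by \eqref{vdm}. Define
\[
m_*=\max\Bigl\{m:T(m)\le\sum_iT(L_i)\Bigr\},
\]
so that $\ell\le m_*<M$.

\begin{thm}\label{gen}
Let $U^0$ be any constant seed. For all $F$ in a nonempty Zariski open set
of admissible matrices,
\[
\ord_B(U[F]/U^0)=M-m_*.
\]
The same conclusion holds for every seed whose matrix $F_0$ lies in a
certain nonempty Zariski open set.
\end{thm}

The lower bound comes from counting parameters. The difficulty is the
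upper bound, since the constant solutions above show that \eqref{star} may
be inconsistent even when it has many more unknowns than equations. We
first settle the scalar case. The argument stratifies by rank, as in the
study of generic homomorphisms in \cite{Schofield,Belkale}, and uses the
finiteness of the Wronski map, which goes back to Eisenbud and Harris
\cite{EH}.

\begin{lem}\label{wr}
Let $\R=K$ be algebraically closed of characteristic zero, and let the
$\alpha_i$ be distinct. Suppose that $m>\ell$ and $T(m)\le\sum T(L_i)$.
For all $P=(F_k^{(i,a)})_{k<m}$ in a nonempty Zariski open subset of
$K^{m\times M}$, the system \eqref{star} has rank $T(m)$ and has a
solution in which no diagonal unknown vanishes.
\end{lem}
\begin{proof}
Let $V$ be the space of tuples $g=(g_0,\dots,g_{m-1})$ of polynomials in
$z$ with $\deg g_k<m-k$. It has dimension $T(m)$. For $q=(i,a,c)$ with
$a+c<L_i$, define linear forms on $V$ by
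\[
\omega_q(g)=\Bigl[\sum_kF_k^{(i,a)}g_k\Bigr]_{i,c},\qquad
\sigma(g)=\sum_k\bigl(\text{coefficient of }z^{m-1-k}\text{ in }g_k\bigr).
\]
Then \eqref{star} reads $\sum_q\beta_q\omega_q=\sigma$. We shall show
that, for generic $P$,
\begin{itemize}
\item[(a)] the forms $\omega_q$ have no common nonzero zero in $V$;
\item[(b)] the same is true when any one of them is replaced by $\sigma$.
\end{itemize}

These two statements prove the lemma. By (a) the $\omega_q$ span $V^*$, so
the rank is $T(m)$ and the solutions form a nonempty affine space. Suppose
that some $\beta_q$ vanished on all of it. Then $\sigma$ would lie in the
span of the other forms, and by (b) so would $\omega_q$. This would give a
solution of the homogeneous system with $\beta_q=1$, a contradiction. As
$K$ is infinite, some solution has all $\beta_q\ne0$.

\emph{An inequality.} Write $y_+=\max(y,0)$ and
\[
T_\rho(k)=\sum_{s=0}^{\rho-1}(k-s)_+=T(k)-T\bigl((k-\rho)_+\bigr).
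\]
For $\rho,k\ge1$ the ratio $T((k-\rho)_+)/T(k)$ is zero when $k\le\rho$.
When $k\ge\rho$ it equals $(1-\rho/k)(1-\rho/(k+1))$, which increases
strictly with $k$. Since $m>L_i$, it follows that
$T_\rho(L_i)/T(L_i)>T_\rho(m)/T(m)$ for $1\le\rho<m$. Using
$\sum T(L_i)\ge T(m)$, we get
\begin{equation}\label{dom}
\sum_iT_\rho(L_i)\ge T_\rho(m)\quad(1\le\rho\le m),\qquad
\text{with strict inequality if }\rho<m.
\end{equation}

\emph{Strata.} For $g\ne0$ let $S\subset K[z]$ be the span of
$g_0,\dots,g_{m-1}$, and let $\rho=\dim S$. Let $d_0<\dots<d_{\rho-1}$ be
the degrees of the nonzero elements of $S$, and let
$\nu^i_0<\dots<\nu^i_{\rho-1}$ be their orders of vanishing at $\alpha_i$.
These data divide $V\setminus\{0\}$ into finitely many constructible
strata, each invariant under scaling. Fix a stratum and put
\[
w=\sum_s(d_s-s),\qquad w_i=\sum_s(\nu^i_s-s).
\]

In characteristic zero the Wronskian of a basis of $S$ is nonzero, has
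degree $w$, and vanishes to order $w_i$ at $\alpha_i$. It is linear in the
Pl\"ucker coordinates of $S$. So it defines a linear projection of the
Grassmannian from a centre disjoint from the Grassmannian, and such a
projection has finite fibres. The subspaces $S$ which occur in our stratum
therefore form a set of dimension at most $w-\sum w_i$.

For fixed $S$, the tuples in $V$ with all $g_k\in S$ form a space of
dimension
\[
\sum_{k=0}^{m-1}\#\{s:d_s<m-k\}=\sum_s(m-d_s)=T_\rho(m)-w.
\]
Hence the stratum has dimension at most
\begin{equation}\label{dimstr}
T_\rho(m)-\sum_iw_i .
\end{equation}

\emph{Conditions on $P$.} Now fix $g$ in the stratum and regard the
equations $\omega_q(g)=0$ as linear conditions on $P$. As the column
$(i,a)$ of $P$ varies, $\sum_kF_k^{(i,a)}g_k$ runs through $S$. This
polynomial is required to vanish to order $L_i-a$ at $\alpha_i$, which
imposes $\#\{s:\nu^i_s<L_i-a\}$ independent conditions on that column.
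Different columns are independent variables, so the total number of
independent conditions is
\begin{equation}\label{codim}
\sum_i\sum_s(L_i-\nu^i_s)_+\ \ge\ \sum_iT_\rho(L_i)-\sum_iw_i.
\end{equation}

Consider the pairs $(g,P)$ with all $\omega_q(g)=0$, where $g$ lies in the
stratum and is taken up to scale. By \eqref{dimstr}, \eqref{codim} and
\eqref{dom}, they form a set of dimension at most
\begin{equation}\label{inc}
mM-1+T_\rho(m)-\sum_iT_\rho(L_i)\le mM-1 .
\end{equation}
Its projection to $K^{m\times M}$ is not dense. This proves (a).

For (b), omitting one equation raises the left side of \eqref{inc} by at
most one. If $\rho<m$, the strict inequality in \eqref{dom} compensates
for this. If $\rho=m$, all the $w_i$ vanish, and the extra equation
$\sigma(g)=0$ confines $g$ to a hyperplane of $V$. This lowers the bound
\eqref{dimstr} from $T(m)$ to $T(m)-1$. In both cases the dimension
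remains less than $mM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
Let $d=\dim_K\R$, and suppose first that $m_*<m\le M$. By
Theorem~\ref{crit}, if $U[F]$ is an $(M-m)$-fold transform then
$F=HF_0b^{-1}$. Here $H$ lies in an affine space of dimension
$d(M^2-T(m))$, and $b$ lies in a group of dimension $d\sum T(L_i)$. The
total is less than $dM^2$, so such $F$ lie in a proper closed subset. For
every seed, therefore, the generic order is at least $M-m_*$.

If $m_*=\ell$, Theorem~\ref{worst} completes the proof. So let
$m=m_*>\ell$. For an admissible pair $(F,F_0)$ let $\Lambda(b)$ be the
upper triangular part of $PbQ$. This is a $K$-linear map from block
diagonal matrices with upper triangular blocks to upper triangular
$m\times m$ matrices. Call the pair \emph{good} if $\Lambda$ is surjective
and $\Lambda(b_0)=I$ for some $b_0\in G$. For a good pair the order is at
most $M-m$.

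Good pairs form an open set. Indeed, at a good pair choose a subspace $W$
on which $\Lambda$ is bijective. On a Zariski neighbourhood,
\[
b=b_0+(\Lambda|_W)^{-1}\bigl(I-\Lambda(b_0)\bigr)
\]
is a regular function of $(F,F_0)$, lies in $G$, and satisfies
$\Lambda(b)=I$. Both assertions of the theorem will thus follow once we
find, for each constant seed, a single $F$ which makes the pair good. The
normalisations leading to \eqref{star} do not affect this property.

We may assume that $K$ is algebraically closed. For if good $F$ exist over
the algebraic closure, the open set which they form contains a $K$-point.
At that point the solutions of $\Lambda(b)=I$ form an affine space defined
over $K$. Its $K$-points are dense, so one of them lies in $G$.

Let $\mathcal A\subset\R$ be the commutative subalgebra generated by $1$
and the $\alpha_i$, and let $\mathfrak n$ be its radical. Then
$\mathcal A/\mathfrak n$ is a finite product of copies of $K$. The
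differences $\alpha_i-\alpha_j$ are invertible in $\mathcal A$, so the
$\alpha_i$ have distinct images in each factor. Choose an admissible $F$
with entries in $K$ to which Lemma~\ref{wr} applies in every factor.

With unknowns in $\mathcal A$, the left side of \eqref{star} is an
$\mathcal A$-linear map. It is surjective modulo $\mathfrak n$, and so it
is surjective by Nakayama's lemma. Lift to $\mathcal A$ a solution modulo
$\mathfrak n$ whose diagonal unknowns are invertible. The error has
entries in $\mathfrak n$, so by surjectivity it can be removed by a
correction with entries in $\mathfrak n$. The diagonal unknowns remain
invertible. Finally, since $F$ has central entries, the left side of
\eqref{star} is left $\R$-linear when the unknowns range over $\R$. Its
image contains the standard basis vectors, so it is surjective. The pair
is therefore good.
\end{proof}

\begin{rem}
On a three-dimensional cube, $m_*$ is the largest integer with
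$m_*(m_*+1)\le3\ell(\ell+1)$. Theorems~\ref{worst} and \ref{gen} give the
following values, for matrices of every size.
\[
\begin{array}{l|ccccccc|c}
\text{side }\ell&1&2&3&4&5&6&20&\ell\to\infty\\ \hline
\text{generic order}&1&3&4&5&6&8&25&(3-\sqrt3)\ell+O(1)\\
\text{largest order}&2&4&6&8&10&12&40&2\ell
\end{array}
\]
In $N$ dimensions the generic order is $(N-\sqrt N)\ell+O(1)$. By
Proposition~\ref{curves}, very general constant solutions attain this rate
when $N\ge10$, but exceed it when $N=3$.
\end{rem}

\section{Conclusions}
The quasi-Pl\"ucker solutions of \cite{GNO} exhaust the solutions of the
non-Abelian Hirota-Miwa equation on every finite box, whatever the ring
and the seed. Finding the eigenfunctions which produce a given solution is
a linear problem. Its analysis gives the largest order $M-\ell$ and the
generic order $M-m_*$, neither of which depends on the size of the
matrices.

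The generic formula has been proved in characteristic zero, for all
constant seeds and for generic seeds. For the remaining seeds we have
shown only that the generic order lies between $M-m_*$ and $M-\ell$, and
we do not know whether the lower value is always attained. It would also
be of interest to find the corresponding numbers for the quasi-Grammian
solutions of \cite{LNT}.

\begin{thebibliography}{99}
\bibitem{Hirota} R. Hirota, Discrete analogue of a generalized Toda
equation, \emph{J. Phys. Soc. Japan} \textbf{50} (1981), 3785--3791.
\bibitem{Miwa} T. Miwa, On Hirota's difference equations, \emph{Proc.
Japan Acad. Ser. A} \textbf{58} (1982), 9--12.
\bibitem{Nimmo} J. J. C. Nimmo, On a non-Abelian Hirota-Miwa equation,
\emph{J. Phys. A} \textbf{39} (2006), 5053--5065.
\bibitem{GNO} C. R. Gilson, J. J. C. Nimmo and Y. Ohta, Quasideterminant
solutions of a non-Abelian Hirota-Miwa equation, arXiv:nlin/0702020.
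\bibitem{Sato} M. Sato, Soliton equations as dynamical systems on infinite
dimensional Grassmann manifolds, \emph{RIMS K\^oky\^uroku} \textbf{439}
(1981), 30--46.
\bibitem{LNT} C. X. Li, J. J. C. Nimmo and K. M. Tamizhmani, On solutions
to the non-Abelian Hirota-Miwa equation and its continuum limits,
arXiv:0809.3833.
\bibitem{Dol22} A. Doliwa, Non-commutative Hermite--Pad\'e approximation
and integrability, arXiv:2202.00782.
\bibitem{Dol25} A. Doliwa, Non-commutative multiple bi-orthogonal
polynomials: formal approach and integrability, arXiv:2510.02207.
\bibitem{Rod} C. A. Rodriguez, Non-Abelian Hirota-Miwa equations for the
KPZ universality class, arXiv:2608.02772.
\bibitem{Dol10} A. Doliwa, Desargues maps and the Hirota-Miwa equation,
arXiv:0906.1000.
\bibitem{GGRW} I. Gelfand, S. Gelfand, V. Retakh and R. L. Wilson,
Quasideterminants, \emph{Adv. Math.} \textbf{193} (2005), 56--141.
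\bibitem{DKK} V. I. Danilov, A. V. Karzanov and G. A. Koshevoy, On bases
of tropical Pl\"ucker functions, arXiv:0712.3996.
\bibitem{GK} A. Goncharov and M. Kontsevich, Spectral description of
non-commutative local systems on surfaces and non-commutative cluster
varieties, arXiv:2108.04168.
\bibitem{Nagata} M. Nagata, On the 14-th problem of Hilbert, \emph{Amer.
J. Math.} \textbf{81} (1959), 766--772.
\bibitem{OAI} OpenAI, Nagata's conjecture for plane curves, preprint
(September 2026), github.com/openai/math.
\bibitem{Tev} J. Tevelev, On OpenAI's proof of the Nagata conjecture,
arXiv:2610.30050.
\bibitem{Schofield} A. Schofield, General representations of quivers,
\emph{Proc. London Math. Soc.} \textbf{65} (1992), 46--64.
\bibitem{Belkale} P. Belkale, Geometric proofs of Horn and saturation
conjectures, \emph{J. Algebraic Geom.} \textbf{15} (2006), 133--173.
\bibitem{EH} D. Eisenbud and J. Harris, Divisors on general curves and
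cuspidal rational curves, \emph{Invent. Math.} \textbf{74} (1983),
371--418.
\end{thebibliography}

\end{document}
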